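\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
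\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title{The coefficients of local syzygies of multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our aim is to determine the ideals modulo which a minimal syzygy of a multiplier ideal can vanish. Along the way we strengthen the bound of Lazarsfeld and Lee on orders of vanishing to a bound on log canonical thresholds, and we decide which complete intersections are multiplier ideals.

Fix a point $x$ on a smooth complex variety $X$ of dimension $d$, with local ring $(\OO,\frakm)$ and residue field $\CC$. By a \emph{multiplier ideal} we mean a stalk $\JJ=\JJ(\frb^c)_x\subseteq\OO$, where $\frb$ is a non-zero ideal and $c>0$; nothing is lost by taking $c$ rational. We refer to \cite[Chapter 9]{PAG} for the general theory.

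Every multiplier ideal is integrally closed, and on a surface the converse holds by Lipman--Watanabe \cite{LW} and Favre--Jonsson \cite{FJ}. In higher dimensions Lazarsfeld and Lee \cite{LL} found obstructions in the minimal free resolution
\[
\cdots \xrightarrow{\ u_3\ } R_2 \xrightarrow{\ u_2\ } R_1 \xrightarrow{\ u_1\ } R_0 \lra \JJ \lra 0 .
\]
For $p\ge1$, a \emph{minimal $p^{\text{th}}$ syzygy} is an element $u_p(e)$ with $e\in R_p\setminus\frakm R_p$. It \emph{vanishes modulo} an ideal $\fra$ if it lies in $\fra R_{p-1}$. The main theorem of \cite{LL} says that this never happens for $\fra=\frakm^{d+1-p}$. Lazarsfeld, Lee and Smith \cite{LLS} extended the case $p=1$ to Cohen--Macaulay points, with a parameter ideal in place of $\frakm$; see also \cite{SLee}.

To state our first result, define a \emph{chain of syzygies of length $p$} to be a collection of non-zero direct summands $V_i\subseteq R_i$, $0\le i\le p$, with $u_i(V_i)\subseteq V_{i-1}$. Its \emph{coefficient ideals} $\fra_1,\dots,\fra_p$ are generated by the entries of the maps $u_i|_{V_i}$. The basic example is $V_p=\OO e$ and $V_i=R_i$ for $i<p$. In that case $\fra_p$ is generated by the coefficients of the syzygy $u_p(e)$.

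\begin{theoremalpha}\label{ThmA}
Let $\fra_1,\dots,\fra_p$ be the coefficient ideals of a chain of syzygies of a multiplier ideal. If $S\subseteq X$ is any smooth subvariety through $x$, of codimension $0\le q<p$, then
\[
\lct_x\big(S,\ \fra_{q+1}\cdots\fra_p\cdot\OO_S\big)\ >\ 1 .
\]
\end{theoremalpha}

\noi Thus the coefficients of a minimal $p^{\text{th}}$ syzygy generate an ideal of threshold $>1$ on \emph{every} smooth subvariety of dimension $d+1-p$ through $x$. This is one inequality for each divisorial valuation of each such subvariety, and the order of vanishing at $x$ already gives the theorem of \cite{LL}. The same valuation, with $q=0$, gives the refinement \cite[Variant 2.4]{LL}, according to which the orders of $u_1,\dots,u_{p-1}$ and $u_p(e)$ add up to at most $d-1$.

In two situations the condition of Theorem \ref{ThmA} is also sufficient.

\begin{corollaryalpha}\label{CorB}
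\textnormal{(i)} An ideal $I\subseteq\frakm$ generated by a regular sequence of length $r\ge1$ is a multiplier ideal if and only if $\lct(I)>r-1$.

\textnormal{(ii)} Let $0\ne\fra\subseteq\frakm$ and $p\ge1$. There is a multiplier ideal for which $u_1,\dots,u_p$ are non-zero and have all their entries in $\fra$ if and only if $\lct(\fra)>p$.
\end{corollaryalpha}

It follows that $\fra$ contains the coefficients of a minimal \emph{first} syzygy of some multiplier ideal exactly when $\lct(\fra)>1$. For a single higher syzygy there can be no criterion in terms of valuations, because the answer is not determined by the integral closure of $\fra$ (Example \ref{Closure.Ex}). There is, however, a cohomological criterion.

Let $(F,\partial)$ be the minimal free resolution of $\OO/\fra$. Let $\mu:Y\to\operatorname{Spec}\OO$ be a log resolution of the ideal of largest non-vanishing minors of $\partial_p$, with relative canonical divisor $K$. Consider the complex
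\[
\cP:\qquad 0\lra\Image(\mu^*\partial_p)\lra\mu^*F_{p-1}\lra\cdots\lra\mu^*F_0\lra0 ,
\]
and put $Q_p(\fra)=\RG\big(Y,\cP(K)\big)$. This comes with a morphism $\OO/\fra\to Q_p(\fra)$ in the derived category of $\OO$-modules. When $p=1$ the morphism is simply the quotient map $\OO/\fra\to\OO/\JJ(\fra)$.

\begin{theoremalpha}\label{ThmC}
For any ideal $0\ne\fra\subseteq\frakm$ and any $p\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] No minimal $p^{\text{th}}$ syzygy of any multiplier ideal vanishes modulo $\fra$.
\item[(ii)] The projection $\OO/\fra\to\CC$ factors through $\OO/\fra\to Q_p(\fra)$.
\end{itemize}
\end{theoremalpha}

\noi So a question about all multiplier ideals at once is settled on a single resolution, which depends only on $\fra$ and $p$. The harder implication is (i) $\Rightarrow$ (ii), which requires us to construct multiplier ideals with prescribed syzygies. It rests on the following statement. For a complex $N$ we write $\Tor_p(N,M)=H_p(N\Lotimes M)$.

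\begin{theoremalpha}\label{ThmD}
Let $\cT$ be any vector bundle on a smooth projective modification $Y$ of $\operatorname{Spec}\OO$. Then there are a multiplier ideal $\JJ$ and a morphism $\RG(Y,\cT)\to\JJ$ such that
\[
\Tor_p\big(\RG(Y,\cT),\CC\big)\lra\Tor_p(\JJ,\CC)
\]
is injective for every $p\ge1$.
\end{theoremalpha}

\noi No positivity is asked of $\cT$. By local vanishing, a multiplier ideal is itself of the form $\RG(Y,\cT)$, so local vanishing accounts for every restriction on the syzygies that can occur. As one application, the numerical content of Theorem \ref{ThmA} is optimal in all cases.

\begin{corollaryalpha}\label{CorE}
Let $s_1,\dots,s_p$ be positive integers. Some multiplier ideal has a chain of syzygies with $\fra_i\subseteq\frakm^{s_i}$ for all $i$ if and only if $s_1+\dots+s_p\le d-1$.
\end{corollaryalpha}

The argument of \cite{LL} places an exact Skoda complex between two Koszul complexes. We use instead that multiplication by the Jacobian of a log resolution, acting on the derived pull-back of $\JJ$, factors through a line bundle. The reformulation as the vanishing of a map of Tor's is in the spirit of \cite{LL} and of Hochster--Huneke \cite{HH}. The interplay of duality and local vanishing goes back to Lipman \cite{Lip}, and tensoring with derived direct images from resolutions is the basis of the closure operations in \cite{EMRS}. Theorem \ref{ThmD} combines Serre vanishing with the summation formula of Takagi \cite{Tak} and Jow--Miller \cite{JM}. The proofs occupy \S1, and \S2 contains examples and a criterion for homogeneous ideals.

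\section{Proofs}

Complexes are indexed homologically, so that $M[p]$ is the module $M$ placed in degree $p$. A \emph{free complex} is a bounded complex of finitely generated free $\OO$-modules. It is \emph{minimal} if its differentials vanish modulo $\frakm$. We write $z_1,\dots,z_d$ for generators of $\frakm$, and $\Kos(t_1,\dots,t_n)$ for a Koszul complex.

A \emph{modification} $\mu:Y\to\operatorname{Spec}\OO$ is the base change of a projective birational morphism from a smooth variety to an affine neighborhood of $x$. Its relative canonical divisor is denoted $K$, and we abbreviate $\RG(Y,-)$ to $\RG$. We use three standard facts. First, for a free complex $N$ the natural maps
\begin{equation}\label{Proj.Eq}
N\lra\RG(\mu^*N)\lra\RG\big(\mu^*N(K)\big)
\end{equation}
are isomorphisms. Second, Grothendieck duality \cite{RD} says that for a bounded complex $\cF$ of coherent sheaves on $Y$, the functor $\RG$ induces a bijection
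\begin{equation}\label{Duality.Eq}
\Hom_{D(Y)}\big(\cF,\mu^*N(K)\big)\ \xrightarrow{\ \sim\ }\ \Hom_{D(\OO)}\big(\RG(\cF),N\big).
\end{equation}
Third, if $\mu$ is a log resolution of $\frb$ and $\frb\OO_Y=\OO_Y(-B)$, then local vanishing \cite[Section 9.4.A]{PAG} gives
\begin{equation}\label{Van.Eq}
\RG\big(\OO_Y(K-\lfloor cB\rfloor)\big)\ =\ \JJ(\frb^c).
\end{equation}
When $c$ is an integer, \eqref{Van.Eq} holds on any modification on which $\frb$ becomes invertible, by the projection formula.

\begin{lemma}\label{Factor.Lem}
Let $R$ be the minimal free resolution of $\JJ=\JJ(\frb^c)$, let $\mu$ be a log resolution of $\frb$, and put $L=\OO_Y(K-\lfloor cB\rfloor)$. Then in $D(Y)$ the inclusion $\iota:\mu^*R\to\mu^*R(K)$ factors as
\[
\mu^*R\ \xrightarrow{\ \alpha\ }\ L\ \xrightarrow{\ \beta\ }\ \mu^*R(K),
\]
where $\alpha$ is the chain map given by $\mu^*R_0\to\mu^*\JJ\to L$.
\end{lemma}

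\begin{proof}
By \eqref{Proj.Eq} and \eqref{Van.Eq}, $\RG(\alpha)$ is the isomorphism $R\to\JJ$. Let $\beta$ correspond to its inverse under \eqref{Duality.Eq}. Then $\RG(\beta\alpha)$ and $\RG(\iota)$ are both the identity of $R$, so $\beta\alpha=\iota$ by \eqref{Duality.Eq}.
\end{proof}

\begin{proposition}\label{Weight.Prop}
Let $R$ be the minimal free resolution of a multiplier ideal, let $G$ be a minimal free complex, and let $\varphi:G\to R$ be a chain map. Choose a basis of each $G_i$. Suppose that to each basis vector $\gamma$ is attached a non-zero ideal $\frc_\gamma$, in such a way that
\begin{itemize}
\item[(a)] $\frc_\gamma=\OO$ if $\gamma\in G_0$;
\item[(b)] if $\gamma'$ appears in $\partial\gamma$ with coefficient $f$, then $f\cdot\frc_{\gamma'}\subseteq\frc_\gamma$.
\end{itemize}
Then $\varphi(\gamma)\in\frakm R$ whenever $\JJ(\frc_\gamma)\ne\OO$.
\end{proposition}

\begin{proof}
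Take $\mu$ as in Lemma \ref{Factor.Lem}, and such that each $\frc_\gamma\OO_Y=\OO_Y(-C_\gamma)$ is invertible. By (b), the differential of $\mu^*G$ extends to
\[
\widetilde G\ =\ \bigoplus_\gamma\ \OO_Y(C_\gamma)\cdot\gamma .
\]
Write $j:\mu^*G\to\widetilde G$ for the inclusion.

The chain map $\alpha\circ\mu^*\varphi$ is a homomorphism $\mu^*G_0\to L$ that kills the image of $\mu^*G_1$. Now $\widetilde G_0=\mu^*G_0$ by (a). Since $L$ is torsion-free and $j$ is generically an isomorphism, this homomorphism also kills the image of $\widetilde G_1$. So there is a chain map $\psi:\widetilde G\to L$ with $\psi j=\alpha\circ\mu^*\varphi$.

The terms of $\mathcal{H}om^\bullet\big(\widetilde G,\mu^*R(K)\big)$ are sums of the bundles $\OO_Y(K-C_\gamma)$. By \eqref{Van.Eq} these have no higher cohomology, and their modules of sections are the $\JJ(\frc_\gamma)$. Hence the morphism $\beta\psi$ of $D(Y)$ is represented by an actual chain map $\widetilde G\to\mu^*R(K)$. Composing it with $j$ and taking sections, we get a chain map $\varphi':G\to R$ with
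\[
\varphi'(\gamma)\ \in\ \JJ(\frc_\gamma)\cdot R\qquad\text{for all }\gamma .
\]
In $D(Y)$ we have $\beta\psi j=\iota\circ\mu^*\varphi$. Applying $\RG$ shows that $\varphi'=\varphi$ in $D(\OO)$, so $\varphi$ and $\varphi'$ are homotopic. As $G$ and $R$ are minimal, $\varphi\equiv\varphi'$ modulo $\frakm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Choose the $z_i$ so that $S=\{z_1=\dots=z_q=0\}$ near $x$, and write $\OO_S$ for the local ring of $S$ at $x$. Note that $q<p\le d-1$.

We first arrange that $X$ retracts onto $S$. Near $x$, the map $(z_{q+1},\dots,z_d):X\to\CC^{d-q}$ is smooth and its restriction to $S$ is \'etale. So $X\times_{\CC^{d-q}}S$ is \'etale over $X$. Near $(x,x)$ the preimage of $S$ is the diagonal copy of $S$, and the second projection is a smooth retraction onto it. Multiplier ideals commute with smooth pull-back \cite[Example 9.5.45]{PAG}, and minimal resolutions commute with flat local extensions. We may therefore assume that there is a smooth retraction $X\to S$. Thus $\OO_S$ is a subring of $\OO$ as well as a quotient.

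Let $V\subseteq R$ be the subcomplex formed by the given chain, and put
\[
V'=(V\otimes_\OO\OO_S)\otimes_{\OO_S}\OO,\qquad P=\Kos(z_1,\dots,z_q).
\]
Reduction modulo $z_1,\dots,z_q$ gives a chain map $V'\to V\otimes\OO_S\subseteq R\otimes\OO_S$. Since $R\otimes P\to R\otimes\OO_S$ is a surjective quasi-isomorphism, this lifts to a chain map $V'\to R\otimes P$. Equivalently, we have a chain map
\[
\varphi:\ G=V'\otimes P^*\lra R,\qquad G_n=\bigoplus_{i-k=n}V'_i\otimes P_k^* .
\]
The complex $G$ is minimal. Moreover $G_p=V'_p$, and modulo $\frakm$ the map $\varphi_p$ is the inclusion $V_p\otimes\CC\subseteq R_p\otimes\CC$. In particular $\varphi(G_p)\not\subseteq\frakm R_p$.

Suppose that the theorem fails. For $q<i\le p$, put $\frq_i=\fra_i\OO_S$ if this is non-zero, and $\frq_i=z_d\OO_S$ otherwise. Then $\JJ(S,\frq_{q+1}\cdots\frq_p)\neq\OO_S$, and so by smooth pull-back
\[
\JJ(\frq_{q+1}\cdots\frq_p\cdot\OO)\ \ne\ \OO .
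\]
To each basis vector of $V'_i\otimes P_k^*$ attach the ideal $\frq_{q+1}\cdots\frq_i\cdot\OO$, understood to be $\OO$ when $i\le q$. Condition (a) of Proposition \ref{Weight.Prop} holds because $i=k\le q$ in degree $0$. Condition (b) holds because the differential of $P^*$ does not change $i$, while for $i>q$ the map $V'_i\to V'_{i-1}$ has entries in $\frq_i$. The proposition gives $\varphi(G_p)\subseteq\frakm R_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
(i) If $\lct(I)>r-1$, then Skoda's theorem \cite[Section 9.6.C]{PAG} for an ideal with $r$ generators gives
\[
\JJ(I^r)=I\cdot\JJ(I^{r-1})=I .
\]
For the converse we may assume $r\ge2$. The minimal resolution of $I$ comes from the Koszul complex, and is a chain of length $r-1$ with $\fra_i=I$ for all $i$. Theorem \ref{ThmA} gives $\lct(I^{r-1})>1$.

(ii) Necessity follows from Theorem \ref{ThmA}, as $\fra_1\cdots\fra_p\subseteq\fra^p$. Suppose that $\lct(\fra)>p$, and let $I$ be generated by $p+1$ general linear combinations of generators of $\fra$. On a log resolution with $\fra\OO_Y=\OO_Y(-A)$, Bertini's theorem gives $I\OO_Y=I_W\cdot\OO_Y(-A)$, where $W$ is empty or smooth of codimension $p+1$. Thus $\JJ(Y,I_W^p)=\OO_Y$, and the birational transformation rule \cite[9.2.33]{PAG} yields $\JJ(I^p)=\JJ(\fra^p)=\OO$. Therefore $\operatorname{ht}(I)\ge\lct(I)>p$. So the generators of $I$ form a regular sequence, and $I$ is a multiplier ideal by (i). Its resolution has the required form.
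\end{proof}

We turn to the construction of multiplier ideals. The letter $\Delta$ will stand for a formal product of non-zero ideals with positive rational exponents; any such product can be rewritten as $\frb^c$. We use the summation formula \cite[Corollary 2]{JM}: for non-zero ideals $\frd_0,\frd_1$ and $\delta>0$,
\begin{equation}\label{Sum.Eq}
\JJ\big(\Delta\cdot(\frd_0+\frd_1)^\delta\big)\ =\ \sum_{0\le\lambda\le1}\JJ\big(\Delta\cdot\frd_0^{(1-\lambda)\delta}\cdot\frd_1^{\lambda\delta}\big).
\end{equation}
The point of the next lemma is that the function $t$ is arbitrary.

\begin{lemma}\label{Step.Lem}
Fix $\Delta$, a non-zero ideal $\frc$ and a non-zero element $t\in\OO$. Let $g$ be a general linear combination of generators of $\frc$. Then there is a product $\Delta'$ such that for every $j\ge0$ the sequence
\[
0\to\JJ(\Delta\frc^j)\xrightarrow{(t,\,g)}\JJ(\Delta\frc^j)\oplus\JJ(\Delta\frc^{j+1})\xrightarrow{(g,\,-t)}\JJ(\Delta'\frc^j)\to0
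\]
is exact.
\end{lemma}

\begin{proof}
Write $\Delta=\frb^c$ and $M_j=\JJ(\Delta\frc^j)$. Take a log resolution of $\frb$, $\frc$ and $t$, on which these define divisors $B$, $C$ and $T$. By Bertini's theorem the divisor of $g$ is $C+H$, where $H$ is smooth (possibly empty), shares no component with $B+C+T+K$, and has normal crossings with it. Choose an integer $n\ge2$ so large that $\lfloor cB+\frac1n(C+T)\rfloor=\lfloor cB\rfloor$, and set
\[
\frd_0=(g^{n^2+n}),\qquad \frd_1=t^{n^2+n}g^{n^2-1}\cdot\frc,\qquad \Delta'=\Delta\cdot(\frd_0+\frd_1)^{1/n^2}.
\]
By \eqref{Sum.Eq}, $\JJ(\Delta'\frc^j)$ is the sum over $0\le\lambda\le1$ of the ideals
\[
I_\lambda=\Gamma\big(\OO_Y(K-jC-\lfloor cB+D_\lambda\rfloor)\big),
\]
where
\[
D_\lambda=\Big(1+\frac{1-\lambda}{n}\Big)C+\Big(1+\frac1n\Big)\Big(1-\frac\lambda n\Big)H+\lambda\Big(1+\frac1n\Big)T .
\]
If $\lambda\le n/(n+1)$, then $D_\lambda\ge C+H$, so $I_\lambda\subseteq gM_j$. If $\lambda\ge n/(n+1)$, then $D_\lambda\ge C+T$, so $I_\lambda\subseteq tM_{j+1}$. By the choice of $n$,
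\[
\lfloor cB+D_0\rfloor=\lfloor cB\rfloor+C+H,\qquad \lfloor cB+D_1\rfloor=\lfloor cB\rfloor+C+T,
\]
so that $I_0=gM_j$ and $I_1=tM_{j+1}$. Hence $\JJ(\Delta'\frc^j)=gM_j+tM_{j+1}$, which is exactness on the right.

Exactness on the left is clear. For the middle, suppose that $ga=tb$ with $a\in M_j$ and $b\in M_{j+1}$. The rational function $h=a/t=b/g$ is a section of $\OO_Y(K-jC-\lfloor cB\rfloor)$ away from $T$, by the first expression, and away from $H$, by the second. Since $T\cap H$ has codimension at least two, $h\in M_j$.
\end{proof}

\begin{proposition}\label{Koszul.Prop}
Let $\cT$ be a vector bundle on a modification $Y$, and let $t_1,\dots,t_n$ be any non-zero elements of $\OO$. Then every morphism
\[
\RG(\cT)\lra\Kos(t_1,\dots,t_n)
\]
in $D(\OO)$ factors through a multiplier ideal.
\end{proposition}

\begin{proof}
Being projective and birational, $\mu$ is the blow-up of a non-zero ideal. Let $\frc$ be a high power of that ideal, and write $\frc\OO_Y=\OO_Y(-C)$. By Serre vanishing we can arrange that
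\begin{equation}\label{Serre.Eq}
H^i\big(Y,\cT^*(K-jC)\big)=0\qquad\text{for all } i,j\ge1 .
\end{equation}
Given $g_1,\dots,g_n\in\frc$, form the complexes
\[
\cD_k=\Big[\,\OO_Y\xrightarrow{(t_k,\,g_k)}\OO_Y\oplus\OO_Y(-C)\,\Big],\qquad
\cC_k=\OO_Y(K)\otimes\cD_1\otimes\dots\otimes\cD_k,
\]
with $\cD_k$ in degrees $1$ and $0$. For $j\geq 0$, the terms of $\cC_k(-jC)$ are sums of bundles $\OO_Y(K-j'C)$ with $j'\ge0$. They have no higher cohomology by \eqref{Van.Eq}. The tensor product of the maps $(a,b)\mapsto g_ia-t_ib$, for $i\le k$, is an augmentation from $\Gamma(\cC_k(-jC))$ to $\OO$.

We claim that the $g_k$ and products $\Delta_k$ can be chosen successively so that, for all $j\ge0$, this augmentation makes $\Gamma(\cC_k(-jC))$ a resolution of $\JJ(\Delta_k\frc^j)$. For $k=0$ take $\Delta_0$ trivial. For $k\ge1$, the complex $\Gamma(\cC_k(-jC))$ is the mapping cone of
\[
\Gamma\big(\cC_{k-1}(-jC)\big)\xrightarrow{(t_k,\,g_k)}\Gamma\big(\cC_{k-1}(-jC)\big)\oplus\Gamma\big(\cC_{k-1}(-(j+1)C)\big).
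\]
By induction the augmentations identify it, up to quasi-isomorphism, with the two-term complex
\[
\JJ(\Delta_{k-1}\frc^j)\xrightarrow{(t_k,\,g_k)}\JJ(\Delta_{k-1}\frc^j)\oplus\JJ(\Delta_{k-1}\frc^{j+1}).
\]
So Lemma \ref{Step.Lem} provides $g_k$ and $\Delta_k$, and the claim follows. In particular, $\RG(\cC_n)\cong\JJ(\Delta_n)$ is a multiplier ideal.

Dividing each $\cD_k$ by its subcomplex $\OO_Y(-C)$ gives an exact sequence of complexes
\[
0\lra\cC^+\lra\cC_n\lra\mu^*\Kos(t_1,\dots,t_n)(K)\lra0 .
\]
Here $\cC^+$ lies in homological degrees $\ge0$, and its terms are sums of bundles $\OO_Y(K-jC)$ with $j\ge1$. By \eqref{Serre.Eq}, $\Ext^1(\cT,\cC^+)=0$. By \eqref{Duality.Eq}, the given morphism is obtained by applying $\RG$ to a morphism $\cT\to\mu^*\Kos(t_1,\dots,t_n)(K)$. The latter lifts to $\cT\to\cC_n$, and applying $\RG$ gives the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
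Represent $\RG(\cT)$ by a minimal free complex $N$. Reduction modulo $\frakm$ is a chain map
\[
N\lra\bigoplus_{p\ge1}(N_p\otimes\CC)[p],
\]
and it induces an injection on $\Tor_p(-,\CC)$ for each $p\ge1$. Let $t_1,\dots,t_n$ be the sequence $z_1,\dots,z_d$ followed by $m$ more copies of $z_1$. In $D(\OO)$,
\[
\Kos(t_1,\dots,t_n)\ \cong\ \CC\otimes\Kos(z_1,\dots,z_1)\ =\ \bigoplus_{p=0}^m\CC^{\binom mp}[p].
\]
For $m\gg0$ this contains $\bigoplus_{p\ge1}(N_p\otimes\CC)[p]$ as a direct summand. We obtain a morphism $\RG(\cT)\to\Kos(t_1,\dots,t_n)$ that is injective on $\Tor_p(-,\CC)$ for all $p\ge1$. By Proposition \ref{Koszul.Prop} it factors through a multiplier ideal $\JJ$, and then $\RG(\cT)\to\JJ$ has the same injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The image of the natural map
\begin{equation}\label{Tor.Eq}
\Tor_p(\JJ,\OO/\fra)\lra\Tor_p(\JJ,\CC)=R_p/\frakm R_p
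\end{equation}
consists of the classes of those $e\in R_p$ with $u_p(e)\in\fra R_{p-1}$. So (i) says that \eqref{Tor.Eq} vanishes for every multiplier ideal $\JJ$.

Locally on $Y$, one of the largest non-vanishing minors of $\mu^*\partial_p$ divides all the others. By Cramer's rule, the corresponding columns are a basis of the image. Hence $\cP$ is a complex of vector bundles in degrees $p,\dots,0$, and its first differential is injective. These properties persist under pull-back to a modification dominating $Y$. By the projection formula, such a pull-back changes neither $Q=Q_p(\fra)$ nor the morphism $\OO/\fra\to Q$, which is obtained by applying $\RG$ to $\mu^*F\to\cP\to\cP(K)$.

Assume (ii), and let $\JJ=\JJ(\frb^c)$. We may suppose that $\mu$ is also a log resolution of $\frb$. By Lemma \ref{Factor.Lem}, the morphism $\JJ\Lotimes\OO/\fra\to\JJ\Lotimes Q$ is obtained by applying $\RG$ to the composition
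\[
\mu^*R\otimes\mu^*F\lra\mu^*R\otimes\cP\xrightarrow{\alpha\otimes1}L\otimes\cP\xrightarrow{\beta\otimes1}\mu^*R\otimes\cP(K).
\]
The complex $L\otimes\cP$ has no homology sheaves in degrees $\ge p$, so $H_p\big(\RG(L\otimes\cP)\big)=0$. Therefore $\Tor_p(\JJ,\OO/\fra)\to\Tor_p(\JJ,Q)$ is zero. By (ii), the map \eqref{Tor.Eq} factors through this one, and (i) follows.

Now suppose that (ii) fails. Put $\cZ=\ker(\mu^*\partial_p)$, which is a vector bundle, and $\cT=\cZ^*$. Let $\sigma:\cZ[p]\to\mu^*F$ be the inclusion. Let $\epsilon:F\to P=\Kos(z_1,\dots,z_d)$ be a chain map lifting $\OO/\fra\to\CC$. We claim that
\begin{equation}\label{Nonzero.Eq}
\mu^*\epsilon\circ\sigma\ \ne\ 0\qquad\text{in } \Hom_{D(Y)}(\cZ[p],\mu^*P).
\end{equation}
To see this, let $F'\subseteq F$ be the subcomplex of terms of degree $\le p$. Twisting the exact sequence $0\to\cZ[p]\to\mu^*F'\to\cP\to0$ by $K$ and applying $\RG$ gives a triangle
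\[
\RG\big(\cZ(K)\big)[p]\lra F'\lra Q .
\]
If \eqref{Nonzero.Eq} were false, $\epsilon|_{F'}$ would factor through a morphism $Q\to P\cong\CC$. The composition $\OO/\fra\to Q\to\CC$ would then be a homomorphism of modules sending $1$ to $1$, as one sees by restricting to $F_0\subseteq F'$. This would give (ii), so \eqref{Nonzero.Eq} holds.

For any free complex $N$, the projection formula gives an identification
\[
\Hom_{D(Y)}(\cZ[p],\mu^*N)=H_p\big(\RG(\cT)\otimes N\big),
\]
natural in $N$. Thus $\sigma$ is a class in $\Tor_p(\RG(\cT),\OO/\fra)$, and by \eqref{Nonzero.Eq} its image in $\Tor_p(\RG(\cT),\CC)$ is non-zero. Take $\RG(\cT)\to\JJ$ as in Theorem \ref{ThmD}. The image of $\sigma$ in $\Tor_p(\JJ,\OO/\fra)$ is not killed by \eqref{Tor.Eq}, so (i) fails.
\end{proof}

For the last corollary we apply Theorem \ref{ThmD} on the blow-up of $x$.

\begin{lemma}\label{Graded.Lem}
Let $F$ be the minimal graded free resolution of a non-zero $\CC[z_1,\dots,z_d]$-module of finite length. Suppose that the generators of $F_0,\dots,F_p$ all have degrees between $0$ and $d-1$. Let $G$ be the complex with $G_i=F_{p-i}^*\otimes\OO$ for $0\le i\le p$. Then there is a multiplier ideal with minimal resolution $R$, and a chain map $G\to R$ that is split injective in all degrees $\ge1$.
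\end{lemma}

\begin{proof}
Sheafify $0\to F_0^*\to\dots\to F_p^*$ on $\PP^{d-1}$ and twist by $\OO(1-d)$. Since $F$ is locally split exact away from the origin, the result is a resolution of a vector bundle, by sums of line bundles $\OO(-j)$ with $0\le j\le d-1$.

Let $Y$ be the blow-up of $\frakm$, with exceptional divisor $E$, and pull this resolution back along $Y\to\PP^{d-1}$. We get a resolution of a vector bundle $\cT$ on $Y$ by sums of the $\OO_Y(jE)$. As $\RG(\OO_Y(jE))=\OO$ for $0\le j\le d-1$, we find $\RG(\cT)\cong G$. Theorem \ref{ThmD} now gives a chain map $G\to R$ that is injective modulo $\frakm$, and hence split injective, in degrees $\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorE}]
Necessity follows from Theorem \ref{ThmA} with $q=0$, since $\lct(\frakm^d)=1$.

Suppose that $s_1+\dots+s_p\le d-1$. By \cite{EFW} or \cite[Theorem 5.1]{ES}, for any integers $j_0<\dots<j_d$ there is a graded module of finite length whose minimal resolution $F$ has $F_i$ generated in degree $j_i$. Choose such a sequence beginning with
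\[
0,\quad s_p,\quad s_p+s_{p-1},\quad\dots,\quad s_p+\dots+s_1 .
\]
In the complex $G$ of Lemma \ref{Graded.Lem}, the map $G_i\to G_{i-1}$ then has entries in $\frakm^{s_i}$. The images of $G_1,\dots,G_p$ in $R$, together with $V_0=R_0$, form the required chain.
\end{proof}

\section{Examples and Complements}

We first give two illustrations of what Theorem \ref{ThmA} gains from valuations other than the order of vanishing at $x$.

\begin{example}\textbf{(Weighted orders of vanishing).}
Choose any $d+1-p$ of the coordinates and give them positive weights. Apply Theorem \ref{ThmA} to the subvariety on which the other $p-1$ coordinates vanish. It shows that every minimal $p^{\text{th}}$ syzygy of a multiplier ideal has a coefficient whose Taylor series contains a monomial in the chosen coordinates alone, of weight less than the sum of their weights. \qed
\end{example}

\begin{example}\textbf{(A radical ideal that is not a multiplier ideal).}
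Let $x$ be the origin in $\CC^3$, and let
\[
I=(z_1^2-z_2^4,\ z_2^4-z_3^4).
\]
This is the ideal of a union of eight smooth curves, so it is integrally closed. Its Koszul syzygy has order $2=d-1$, which the bound of \cite{LL} allows. But the weights $(2,1,1)$ show that $\lct(I)\le1$. By Corollary \ref{CorB}, $I$ is not a multiplier ideal. \qed
\end{example}

For a homogeneous ideal $\fra$, the question answered by Theorem \ref{ThmC} can often be decided from the graded Betti numbers.

\begin{proposition}\label{Homog.Prop}
Let $0\neq\fra\subseteq\frakm$ be generated by forms in $z_1,\dots,z_d$. Let $F$ be the minimal graded resolution of the quotient of $\CC[z_1,\dots,z_d]$ by these forms, and let $1\le p\le d-1$.
\begin{itemize}
\item[(i)] If all generators of $F_p$ have degree $\ge d$, then no minimal $p^{\text{th}}$ syzygy of a multiplier ideal vanishes modulo $\fra$.
\item[(ii)] If they all have degree $\le d-1$ and $\fra$ is $\frakm$-primary, then some minimal $p^{\text{th}}$ syzygy of a multiplier ideal vanishes modulo $\fra$.
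\end{itemize}
\end{proposition}

\begin{proof}
Let $G$ be the complex with $G_i=F_{p-i}^*\otimes\OO$ for $0\le i\le p$, so that $G_p=\OO$.

(i) Suppose that $u_p(e)\in\fra R_{p-1}$. Then $e$ defines a $p$-cycle of $R\otimes\OO/\fra$, which lifts to a $p$-cycle of $R\otimes F$. Up to signs, the components of this cycle form a chain map $\varphi:G\to R$ with $\varphi(1)\equiv e$ modulo $\fra$. To the basis vector of $G$ dual to a generator of degree $j$, attach the ideal $\frakm^{\max(d-j,0)}$. Condition (a) of Proposition \ref{Weight.Prop} is the hypothesis on $F_p$, and (b) holds by homogeneity. The ideal attached to $1\in G_p$ is $\frakm^d$, and $\JJ(\frakm^d)=\frakm$. Hence $e\in\frakm R_p$.

(ii) Since $F$ resolves a module of finite length, its dual is again a minimal resolution. So the largest degree of a generator of $F_i$ increases with $i$, and Lemma \ref{Graded.Lem} applies. If $\varphi:G\to R$ is the resulting map, then $e=\varphi(1)\notin\frakm R_p$ and $u_p(e)=\varphi(\partial 1)\in\fra R_{p-1}$.
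\end{proof}

\begin{example}\textbf{(The integral closure does not decide).}\label{Closure.Ex}
Let $1\le p\le d-1$. For $\fra=\frakm^s$, the module $F_p$ is generated in degree $s+p-1$. So a minimal $p^{\text{th}}$ syzygy of a multiplier ideal can vanish modulo $\frakm^s$ exactly when $s\le d-p$.

For $\fra=(z_1^s,\dots,z_d^s)$, the module $F_p$ is generated in degree $ps$. So such a syzygy can vanish modulo $(z_1^s,\dots,z_d^s)$ exactly when
\[
s\ \le\ \frac{d-1}{p}.
\]
The two ideals have the same integral closure, yet the answers differ already for $d=4$ and $p=s=2$. In particular, the necessary condition that Theorem \ref{ThmA} imposes on a single higher syzygy is not sufficient in general. \qed
\end{example}

\begin{remark}
Lazarsfeld and Lee leave open how sharp the inequality of \cite[Variant 2.4]{LL} is. Corollary \ref{CorE} shows that the inequality holds for all chains of syzygies, and that for chains it is the only restriction on the orders. Their formulation corresponds to the special chains with $V_i=R_i$ for $i<p$. Among these, equality is attained by the sequence $(1,\dots,1,d-p)$, by Example \ref{Closure.Ex}, and by $(s,\dots,s)$ when $ps=d-1$, by Corollary \ref{CorB}. We have not determined all the sequences of orders that occur for these special chains.
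\end{remark}

\end{document}
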